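\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemme}{Lemma}

\title[Nowhere smooth growth rates]{Nowhere smooth growth rates for generalized random Fibonacci sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalized random Fibonacci sequence satisfies $g_{n+1}=\lambda g_n\pm g_{n-1}$, where the sign is $+$ with probability $p$. Embree and Trefethen observed numerically that its growth rate is a fractal function of $\lambda<2$. We prove that, for every $p$ outside a set of zero capacity, the almost-sure growth rate and the growth rate of $\E|g_n|$ are $C^\infty$ on no subinterval of $(0,2)$. For every $p$, the same holds for the growth rate of $\E|g_n|^s$ for all $s>0$ outside a set of zero capacity, and the limit law of $g_{n+1}/g_n$ never has a smooth density. For a balanced coin, the almost-sure growth rate is nowhere Lipschitz on $(3/2,2)$, and the growth rate of the expected value is nowhere $C^2$ on $[1,2)$.
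\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalized random Fibonacci sequence} starts from two real numbers $g_0,g_1$, not both zero, and continues according to the rule
$$g_{n+1}=\lambda g_n\pm g_{n-1}.$$
Here $\lambda>0$ is fixed and the signs are independent, with probability $p\in(0,1)$ for $+$ and $q:=1-p$ for $-$. When $p=1/2$, the process $(|g_n|)$ has the law of the non-linear sequence $g_{n+1}=|\lambda g_n\pm g_{n-1}|$. We measure the growth by the almost-sure limit $\gamma_0(p,\lambda):=\lim\frac1n\log|g_n|$ and, for $s>0$, by
$$\G_s(p,\lambda):=\lim_{n\to\infty}\bigl(\E|g_n|^s\bigr)^{1/n},\qquad \gamma_s(p,\lambda):=\frac1s\log\G_s(p,\lambda).$$

Viswanath \cite{Vis} computed $\gamma_0(1/2,1)$. For $\lambda\ge2$ and for $\lambda=2\cos(\pi/k)$, Janvresse, Rittaud and de la Rue found formulas for the almost-sure growth rate \cite{JRRas} and for the growth rate of the expected value of the non-linear sequence \cite{JRR}. They deduced that the latter cannot be analytic at $\lambda=2$, and they asked about moments of higher order.

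The dependence on $\lambda$ inside $(0,2)$ was explored numerically by Embree and Trefethen \cite{ET}. They considered $x_{n+1}=x_n\pm\beta x_{n-1}$ with a balanced coin, whose growth constant is
$$\sigma(\beta)=\sqrt\beta\,\exp\gamma_0\bigl(1/2,1/\sqrt\beta\bigr),$$
and they saw a non-smooth, apparently fractal, curve for $\beta>1/4$. Sire and Krapivsky \cite{SK} left open whether this curve becomes smooth for large $\beta$, that is, for small $\lambda$.

The theory of products of random matrices gives a partial picture. The function $\gamma_0$ is analytic in $p$ \cite{Per}, analytic in $\lambda$ for $\lambda>2$ \cite{Rue}, and locally H\"older continuous in $\lambda$ \cite{LP}. The known obstructions to regularity go back to Halperin's argument for the Anderson--Bernoulli model \cite{ST}, which Bezerra and Duarte \cite{BD} extended to suitable perturbations of general finitely supported laws on $SL_2(\mathbb R)$. These arguments count eigenvalues of a self-adjoint operator. They require strong disorder and concern H\"older exponents below $1$, so they give no information on higher derivatives. At weak disorder, finitely supported laws can have very regular invariant measures: Bourgain \cite{Bou} constructed examples with $C^r$ densities for arbitrarily large $r$.

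Our aim is to rule out smoothness on the whole interval $(0,2)$, including the weak disorder regime of small $\lambda$. We first locate singularities when $p$ is close to $1$, or when $s$ is a large odd integer. As in \cite{ST,BD}, they come from long runs of one sign on both sides of a fixed word; such configurations are the heteroclinic connections of \cite{ABY}. Our family is not self-adjoint, and we detect them by subharmonicity when $s=0$, and by an analytic minorant when $s$ is odd. We then carry the singularities to the other values of $p$ or $s$ by analytic continuation of Fourier coefficients.

\section{Results}

A subset of $\mathbb R$ is \emph{polar} if it is contained in a Borel set of zero logarithmic capacity. Polar sets have Hausdorff dimension zero, and a countable union of polar sets is polar \cite{Ran}. A function is \emph{nowhere $C^r$} on an interval if it is $C^r$ on no open subinterval.

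\begin{Th}\label{Main}
\leavevmode
\begin{itemize}
\item[(i)] Let $s$ be $0$ or a positive odd integer. For all $p\in(0,1)$ outside a polar set, $\lambda\mapsto\gamma_s(p,\lambda)$ is nowhere $C^\infty$ on $(0,2)$.
\item[(ii)] Let $p\in(0,1)$. For all $s>0$ outside a polar set, $\lambda\mapsto\gamma_s(p,\lambda)$ is nowhere $C^\infty$ on $(0,2)$.
\end{itemize}
\end{Th}

In particular, the almost-sure growth rate is smooth on no open subset of the rectangle $0<p<1$, $0<\lambda<2$. An exceptional set is unavoidable in (ii), because $\gamma_s$ is analytic in $\lambda$ when $s$ is a positive even integer (see Section~\ref{Facts}).

The next theorem has no exceptional set. Let
$$\rho(\lambda):=\frac{\lambda+\sqrt{\lambda^2+4}}2,\qquad \alpha_s(p,\lambda):=\frac{s\gamma_s(p,\lambda)+\log(1/p)}{\log\rho(\lambda)}.$$

\begin{Th}\label{Rough}
There is a dense set $\Lambda\subset(0,2)$ with the following property. Let $p\in(0,1)$, let $s$ be $0$ or a positive odd integer, and let $\lambda_0\in\Lambda$ satisfy $\alpha:=\alpha_s(p,\lambda_0)<s+1$. Then for no $\alpha'>\alpha$ is there a polynomial $Q$ such that
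\begin{equation}\label{Taylor}
\gamma_s(p,\lambda)=Q(\lambda)+O\bigl(|\lambda-\lambda_0|^{\alpha'}\bigr)\qquad(\lambda\to\lambda_0).
\end{equation}
\end{Th}

\begin{Cor}\label{Fair}
Let $p=1/2$.
\begin{itemize}
\item[(a)] The function $\sigma$ of Embree and Trefethen is Lipschitz on no subinterval of $(1/4,4/9)$, and it is non-differentiable on a dense subset of this interval.
\item[(b)] The growth rate $\G_1$ of the expected value is nowhere $C^2$ on $[1,2)$.
\item[(c)] Given a compact interval $J\subset(0,2)$, the growth rate $\G_s$ is nowhere $C^{s+1}$ on $J$ for all large odd $s$.
\end{itemize}
\end{Cor}

We do not know whether $p=1/2$ is exceptional in Theorem~\ref{Main}(i). For the balanced coin, the smoothness of $\gamma_0$ on subintervals of $(0,3/2)$, and of $\G_1$ on subintervals of $(0,1)$, therefore remains undecided. The corresponding question for the invariant measure has a complete answer.

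\begin{Th}\label{Measure}
For all $p\in(0,1)$ and $\lambda\in(0,2)$ there is an integer $r$ such that the stationary law of $g_{n+1}/g_n$, seen on the projective line, has no density of class $C^r$.
\end{Th}

The proof of Theorem~\ref{Main} also applies to the Anderson--Bernoulli model, at any coupling.

\begin{Cor}\label{Anderson}
Let $v>0$. Consider the operator $\psi\mapsto(\psi_{n+1}+\psi_{n-1}+V_n\psi_n)_n$ on $\ell^2(\mathbb Z)$, where the $V_n$ are independent and equal to $-v$ or $v$ with probabilities $p$ and $q$. For all $p$ outside a polar set, its Lyapunov exponent and its integrated density of states are nowhere $C^\infty$ in the energy region $|2-v|<|E|<2+v$.
\end{Cor}

Section~\ref{Facts} collects facts about the underlying matrices. Theorem~\ref{Rough} is proved in Section~\ref{AS} for $s=0$ and in Section~\ref{Odd} for odd $s$. Theorem~\ref{Main} is deduced in Section~\ref{Prop}, and the corollaries in Section~\ref{Cors}. Section~\ref{Stat}, which can be read independently, contains the proof of Theorem~\ref{Measure}. We close with open questions.

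\section{Products of the two matrices}\label{Facts}

Let $0<\lambda<2$, and set
$$R:=\begin{pmatrix}0&1\\1&\lambda\end{pmatrix},\qquad L:=\begin{pmatrix}0&1\\-1&\lambda\end{pmatrix}=R\Sigma,\qquad \Sigma:=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$
Let $A_1,A_2,\dots$ be independent letters, equal to $R$ or $L$ with probabilities $p$ and $q$. The product $M_n=M_n(\lambda):=A_n\cdots A_1$ maps the column vector $(g_0,g_1)$ to $(g_n,g_{n+1})$. Norms are Euclidean, $S$ is the unit circle, and $C,c$ denote positive constants which may change from line to line.

The matrix $R$ is symmetric, with eigenvalues $\rho$ and $-1/\rho$ and unit eigenvectors $x_+$ and $x_-$. Thus $\|R\|=\|L\|=\rho$. Writing $\lambda=2\cos\theta$, the matrix $L$ is conjugate to the rotation of angle $\theta\ne\pi/2$. A finite set of lines invariant under $R$ has at most two elements, whereas every orbit of $L$ on lines has at least three. Hence $\{R,L\}$ preserves no finite set of lines, and the same is true of the transposed pair.

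\subsection{Classical results}
The following two statements therefore apply to both pairs.

First, $\frac1n\log\|M_n\|$ and $\frac1n\log|g_n|$ converge almost surely to $\gamma_0>0$, and $\frac1n\E\log\|M_nx\|\to\gamma_0$ uniformly in $x\in S$ (see \cite{BL}). Moreover, $\gamma_0$ is a real-analytic function of $p\in(0,1)$ \cite{Per}.

Second, let $s>0$ and let $Pf(v):=\E f(A_1v)$ act on even functions homogeneous of degree $s$, which we identify with functions on the projective line. By \cite[Theorem~A]{GL}, for all small $\varepsilon>0$, the number $\G_s=\lim(\E\|M_n\|^s)^{1/n}$ is a simple eigenvalue of $P$ on the H\"older space $C^\varepsilon$, and the rest of the spectrum lies in a disc of smaller radius. The eigenfunction $e$ is positive and the eigenmeasure $\nu$ is a probability. We write $\nu^*$ for the eigenmeasure of the transposed pair, which has the same eigenvalue.

It follows that $\G_s^{-n}P^nf\to\nu(f)e$ uniformly for every continuous $f$, when $\nu(e)=1$. In particular $\E\|M_n\|^s\le C\G_s^n$ and, in view of Lemma~\ref{Atoms} below, $\G_s$ is the growth rate defined in the introduction. Jensen's inequality gives $\G_s>1$. By analytic perturbation of a simple eigenvalue, $\G_s$ is real-analytic in $(p,s)$. It is also continuous in $\lambda$, since by sub- and supermultiplicativity
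$$\G_s=\inf_n\max_{x\in S}\bigl(\E\|M_nx\|^s\bigr)^{1/n}=\sup_n\min_{x\in S}\bigl(\E\|M_nx\|^s\bigr)^{1/n}.$$
If $s$ is an even integer, $P$ preserves the space of homogeneous polynomials of degree $s$, which contains $\|v\|^s$. Then $\G_s$ is a simple eigenvalue of a finite matrix with entries polynomial in $\lambda$, and so it is analytic in $\lambda$.

We include a short proof of the following known fact.

\begin{Lemme}\label{Atoms}
The measures $\nu$ and $\nu^*$ have no atoms.
\end{Lemme}

\begin{proof}
It is enough to treat $\nu$. Suppose that it charges a line $\ell$. For a product $M$ of letters, let $H(M):=\int\|My\|^s\,d\nu(y)$, and let $h(M)$ be the same integral restricted to $\{My\in\ell\}$. We have $\E H(MA_1)=\G_sH(M)$, and likewise for $h$. The support of $\nu$ is invariant, hence is not a point, and so $H(M)\ge c\|M\|^s$.

Set $\psi:=h/H$. Then $\psi(M)\le C\nu\{M^{-1}\ell\}$, and $\psi(M)$ is a convex combination of $\psi(MR)$ and $\psi(ML)$ with weights bounded below. Given $m$, choose $M$ with $\psi(M)$ so close to $\sup\psi>0$ that $\psi(MM')\ge\frac12\sup\psi$ for all products $M'$ of at most $m$ letters. The lines $(MM')^{-1}\ell$ then have mass bounded below independently of $m$. There are at least $m+1$ of them, because no finite set of lines is invariant. This is impossible for large $m$.
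\end{proof}

\subsection{The set $\Lambda$}
In a basis of eigenvectors of $R$ depending analytically on $\lambda$, the first one being associated with $\rho$, write
$$L^j=\begin{pmatrix}a_j&b_j\\c_j&d_j\end{pmatrix}.$$
We define $\Lambda$ as the set of $\lambda_0\in(0,2)$ which are simple zeros of $a_j$ for some $j\ge1$.

\begin{Lemme}\label{Dense}
The set $\Lambda$ is dense in $(0,2)$.
\end{Lemme}

\begin{proof}
We have $L^j=\cos(j\theta)\,\mathrm{Id}+\sin(j\theta)(L-\cos\theta\,\mathrm{Id})/\sin\theta$. Hence
$$a_j=\sqrt{1+h^2}\,\cos(j\theta-\arctan h),$$
where $h$ is an analytic function of $\lambda$ independent of $j$. On a given compact interval and for large $j$, the phase has a non-vanishing derivative and varies by more than $\pi$.
\end{proof}

Let $\lambda_0\in\Lambda$ be a simple zero of $a_j$, and put $\rho_0:=\rho(\lambda_0)$. For even integers $k,d\ge0$ and complex $z$ near $\lambda_0$, we have in the same basis
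$$B_k(z):=R^kL^jR^{k+d}=\begin{pmatrix}a_j\rho^{2k+d}&b_j\rho^{-d}\\c_j\rho^{d}&d_j\rho^{-2k-d}\end{pmatrix}.$$
For fixed $d$ it follows that, locally uniformly in $\zeta\in\mathbb C$,
\begin{equation}\label{Limit}
B_k\bigl(\lambda_0+\zeta\rho_0^{-2k}\bigr)\xrightarrow[k\to\infty]{}B_\infty(\zeta):=\begin{pmatrix}a_j'(\lambda_0)\rho_0^d\,\zeta&b_j(\lambda_0)\rho_0^{-d}\\c_j(\lambda_0)\rho_0^{d}&0\end{pmatrix}.
\end{equation}
Here $a_j'(\lambda_0)\ne0$, and $b_jc_j=-1$ at $\lambda_0$. The word defining $B_k$ has length $2k+d+j$ and probability $p^{2k+d}q^j$.

\subsection{Size of $\alpha_s$}

\begin{Lemme}\label{Size}
Let $\tau:=\|R\Sigma R\|/\rho^2$. Then $\tau<1$, and $\alpha_s\ge s$ for all $s\ge0$. If $p+q\tau^{s/2}<p\rho$, then $\alpha_s<s+1$.
\end{Lemme}

\begin{proof}
The equality $\tau=1$ would force $\Sigma x_+=\pm x_+$, whereas $x_+$ is proportional to $(1,\rho)$. The claims for $s=0$ are immediate, so let $s>0$. The word $R^n$ gives $\G_s\ge p\rho^s$, that is, $\alpha_s\ge s$.

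If $A_i=L$ and $i\ge2$, then $\|A_iA_{i-1}\|=\tau\rho^2$. Group the letters in consecutive pairs in each of the two possible ways, and take the geometric mean of the resulting bounds. We get $\|M_n\|\le\rho^n\tau^{m/2}$, where $m$ is the number of $L$'s among $A_2,\dots,A_n$. Hence $\G_s\le\rho^s(p+q\tau^{s/2})$.
\end{proof}

\section{The almost-sure growth rate}\label{AS}

Fix $p$ and $\lambda_0\in(0,2)$. For complex $z$, let $\gamma(z):=\lim\frac1n\E\log\|M_n(z)\|$. The first lemma is a form of the standard contraction estimate of Le Page \cite{LP}.

\begin{Lemme}\label{Compare}
There are a disc $D$ centered at $\lambda_0$ and a constant $C_0$ such that, for all $z\in D$ and all unit vectors $v\in\mathbb C^2$,
$$\E\,\sup_{n\ge0}\,\log\frac{\|M_n(z)\|}{\|M_n(z)v\|}\le C_0.$$
The same holds for the products of the transposed letters.
\end{Lemme}

\begin{proof}
Considering real and imaginary parts, we find $n_0$ such that $\E\log\|M_{n_0}(\lambda_0)v\|\ge2$ for all unit $v\in\mathbb C^2$. On a small disc $D$ this quantity remains at least $1$. For small $\varepsilon\in(0,1)$ we deduce that $\E\|M_{n_0}(z)v\|^{-2\varepsilon}\le1-\varepsilon$, and by iteration that $\E\|M_n(z)v\|^{-2\varepsilon}\le Ce^{-cn}$.

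Consider the projective distance $\delta(u,v):=|\det(u,v)|/(\|u\|\|v\|)\le1$. As $|\det M_n|=1$, the Cauchy--Schwarz inequality gives $\E\,\delta(M_nu,M_nv)^\varepsilon\le Ce^{-cn}$. For each letter $A$, the function $u\mapsto\log(\|Au\|/\|u\|)$ is Lipschitz for $\delta$. So for unit vectors $u,v$,
$$\E\sup_n\bigl|\log\|M_nu\|-\log\|M_nv\|\bigr|\le C\sum_n\E\,\delta(M_nu,M_nv)^\varepsilon\le C.$$
We conclude by letting $u$ run over the canonical basis.
\end{proof}

By the lemma, the sequence $\E\log\|M_n(z)\|$ is additive up to an error at most $C_0$. Thus $\frac1n\E\log\|M_n\|\to\gamma$ uniformly on $D$, and $\gamma$ is continuous and subharmonic. The next proposition isolates the contribution of a single word.

\begin{Prop}\label{Word}
Let $w$ be a word of length $N$ and probability $\eta$, and let $B(z)$ be the corresponding product. There is a continuous subharmonic function $u$ on $D$ such that
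$$\log\|B\|+u-2C_0\ \le\ \frac N\eta\,\gamma\ \le\ \log\|B\|+u\qquad\text{on }D.$$
\end{Prop}

\begin{proof}
Cut the sequence of letters into blocks of length $N$, and let $T$ be the index of the first block equal to $w$. Set $X:=M_{N(T-1)}$, $Y:=M_{NT}=BX$ and $u(z):=\E\log\|X(z)\|$. Since $T$ is geometric, $u$ is a uniformly convergent series of continuous subharmonic functions.

The successive blocks equal to $w$ split the sequence into independent copies $Y_1,Y_2,\dots$ of $Y$, of mean length $N/\eta$. By the law of large numbers and the subadditive ergodic theorem,
$$\frac N\eta\,\gamma=\lim_{m\to\infty}\frac1m\E\log\|Y_m\cdots Y_1\|.$$
The upper bound follows from submultiplicativity. By conditioning, the limit is at least $\inf_{\|v\|=1}\E\log\|Yv\|$, which is at least $\E\log\|Y\|-C_0$ by Lemma~\ref{Compare}.

There is a non-random unit vector $y$ such that $\|BX\|\ge\|B\|\,\|X^{\top}y\|$. Reversing the order of the letters, we see that $X^\top$ is distributed as a product of independent transposed letters, stopped just before the first block equal to the mirror image of $w$. Lemma~\ref{Compare} then gives $\E\log\|X^\top y\|\ge u-C_0$.
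\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rough} for $s=0$]
Let $\lambda_0\in\Lambda$, and take $d=0$ in \eqref{Limit}. Choose $K$ so large that $\log\|B_\infty(\zeta)\|\ge\log\|B_\infty(0)\|+2C_0+2$ for $|\zeta|=K$, and let $r_k:=K\rho_0^{-2k}$. We apply Proposition~\ref{Word} to $B_k$ and use the submean inequality for $u$. For large even $k$,
\begin{equation}\label{Dip}
\frac1{2\pi}\int_0^{2\pi}\gamma(\lambda_0+r_ke^{it})\,dt-\gamma(\lambda_0)\ \ge\ \frac{p^{2k}q^j}{2k+j}\ =\ r_k^{\alpha+o(1)}.
\end{equation}

Suppose that \eqref{Taylor} holds. We may assume $\alpha<\alpha'<1$, and then $\gamma(\lambda)-\gamma(\lambda_0)\le C|\lambda-\lambda_0|^{\alpha'}$ for real $\lambda$ near $\lambda_0$. The function $h(z):=\re\bigl[(-i(z-\lambda_0))^{\alpha'}\bigr]$ is harmonic in the upper half-plane. On its closure, $h$ lies between $\cos(\pi\alpha'/2)|z-\lambda_0|^{\alpha'}$ and $|z-\lambda_0|^{\alpha'}$. So $\gamma-\gamma(\lambda_0)\le Ch$ on the boundary of a small upper half-disc centered at $\lambda_0$, and hence inside by the maximum principle. The lower half-disc is treated in the same way. The left-hand side of \eqref{Dip} is thus at most $Cr_k^{\alpha'}$, a contradiction.
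\end{proof}

\section{Moments of odd order}\label{Odd}

Fix $p$, a positive odd integer $s$ and $\lambda_0\in(0,2)$. We write $G(\lambda):=\G_s(p,\lambda)$ and $G_0:=G(\lambda_0)$, and we denote by $P_\lambda$ the operator $P$ at the parameter $\lambda$. We shall bound $|g_n(\lambda)|^s$ from below by $\pm g_n(\lambda)^s$, with a sign frozen at $\lambda_0$. This yields an analytic minorant of $G$, and we then estimate the gap between the two functions from both sides.

\subsection{Freezing the signs}

\begin{Lemme}\label{Lower}
There is $\kappa<1$ such that $\E\|M_n(\lambda_0)x\|^t\le C(\kappa G_0)^n$ for all $x\in S$ and $-s\le t\le s-2$.
\end{Lemme}

\begin{proof}
Since $G_0>1$, the case $t\ge0$ follows from H\"older's inequality, and the case $t<0$ reduces to $t=-s$. The sequence $m_n:=\sup_{x\in S}\E\|M_nx\|^{-s}$ is submultiplicative, so it suffices to prove that $m_n=o(G_0^n)$.

Let $\omega(\varepsilon):=\sup_{x\in S}\nu^*\{y:|\langle y,x\rangle|\le\varepsilon\}$, which tends to $0$ with $\varepsilon$ by Lemma~\ref{Atoms}. Choose $c_1>0$ with $\omega(c_1)\le1/2$. For any matrix $M$, the unit vectors $y$ with $\|M^\top y\|\ge c_1\|M\|$ have $\nu^*$-measure at least $1/2$. If $\|Mx\|\le1$ and $\|M\|\ge K$, they satisfy $|\langle M^\top y,x\rangle|\le\|M^\top y\|/(c_1K)$. We integrate the function equal to $\|y\|^s$ on the cone $\{|\langle y,x\rangle|\le\|y\|/(c_1K)\}$, and to $0$ elsewhere, against the eigenmeasure $\nu^*$. This gives
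$$\frac{c_1^s}2\,\E\bigl[\|M_n\|^s\,;\ \|M_nx\|\le1,\ \|M_n\|\ge K\bigr]\le G_0^n\,\omega\bigl(1/(c_1K)\bigr).$$
As $\|M_nx\|\ge1/\|M_n\|$, we obtain $m_n\le1+K^s+C\omega(1/(c_1K))G_0^n$, where $K$ is arbitrary.
\end{proof}

Let $\mathcal H$ be the Banach space of functions $\phi(x,v)$, with $x\in S$ and $v\in\mathbb R^2$, which are homogeneous polynomials of degree $s$ in $v$ whose coefficients are odd $C^\varepsilon$ functions of $x$. We extend them by $\phi(x,v):=\phi(x/\|x\|,v)$ for $x\neq0$. Define
$$\T_z\phi(x,v):=\E\,\phi\bigl(A_1(\lambda_0)x,\ A_1(z)v\bigr).$$
This is a bounded operator on $\mathcal H$, and a polynomial in $z$.

\begin{Lemme}\label{Gap}
If $\varepsilon$ is small, $G_0$ is a simple eigenvalue of $\T_{\lambda_0}$, and the rest of the spectrum lies in a disc of smaller radius.
\end{Lemme}

\begin{proof}
Write $\phi(x,ax+bx^\perp)=\sum_{l=0}^s\phi_l(x)a^{s-l}b^l$. The $\phi_l$ are $C^\varepsilon$ functions on the projective line. If $Ax=rx'$ with $r>0$ and $x'\in S$, then $Ax^\perp\equiv(\det A/r)\,x'^\perp$ modulo $\mathbb Rx'$. So $\T_{\lambda_0}$ is triangular in the coordinates $(\phi_l)$, with diagonal entries
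$$T_lf(x)=\E\bigl[(\det A_1)^l\,\|A_1x\|^{s-2l}f(A_1x/\|A_1x\|)\bigr].$$
We have $T_0=P_{\lambda_0}$. The projective action of $M_n$ and the function $\log\|M_nx\|$ both have Lipschitz constant at most $C\rho_0^{2n}$. Therefore, on $C^\varepsilon$,
$$\|T_l^n\|\le C\rho_0^{2\varepsilon n}\sup_{x\in S}\E\|M_nx\|^{s-2l}.$$
By Lemma~\ref{Lower}, $T_1,\dots,T_s$ have spectral radius less than $G_0$ when $\varepsilon$ is small.
\end{proof}

Let $m$ be the uniform measure on $S$, normalized so that $\int|\langle y,v\rangle|^sdm(y)=\|v\|^s$. Define $\phi^0\in\mathcal H$ by
$$\phi^0(x,v):=\int\sgn\langle y,x\rangle\,\langle y,v\rangle^s\,dm(y).$$
When $\langle y,x\rangle$ and $\langle y,v\rangle$ have opposite signs, $|\langle y,v\rangle|\le|\langle y,v-x\rangle|$. Hence, for all $x\ne0$,
\begin{equation}\label{Signs}
0\le\|v\|^s-\phi^0(x,v)\le2\|v-x\|^s.
\end{equation}

By Lemma~\ref{Gap} and analytic perturbation theory, there are analytic functions $\widetilde G(z)$ and $\phi_z\in\mathcal H$ near $\lambda_0$, real for real $z$, and a constant $\kappa_1<1$, such that $\widetilde G(\lambda_0)=G_0$ and
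\begin{equation}\label{Perturb}
\T_z\phi_z=\widetilde G(z)\phi_z,\qquad\bigl\|\widetilde G(z)^{-n}\T_z^n\phi^0-\phi_z\bigr\|\le C\kappa_1^n.
\end{equation}
At $z=\lambda_0$, we compute the limit by letting the transposed matrices act on $y$. As $\nu^*$ has no atoms, the discontinuity of the sign is harmless, and for some $c_2>0$,
\begin{equation}\label{Eigen}
\phi_{\lambda_0}(x,v)=c_2\int\sgn\langle y,x\rangle\,\langle y,v\rangle^s\,d\nu^*(y).
\end{equation}

For real $\lambda$ near $\lambda_0$, set $F_\lambda(v):=\max_{x\in S}\phi_\lambda(x,v)$. This is a continuous even function, homogeneous of degree $s$. As $\lambda\to\lambda_0$, it converges uniformly on $S$ to
$$F_{\lambda_0}(v)=\phi_{\lambda_0}(v,v)=c_2\int|\langle y,v\rangle|^sd\nu^*(y)>0.$$
If $x$ realizes the maximum for $v$, then for every $n$,
\begin{equation}\label{Sub}
\widetilde G(\lambda)^nF_\lambda(v)=\E\,\phi_\lambda\bigl(M_n(\lambda_0)x,M_n(\lambda)v\bigr)\le P_\lambda^nF_\lambda(v).
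\end{equation}
Consequently $\Delta(\lambda):=G(\lambda)-\widetilde G(\lambda)\ge0$.

\subsection{An upper bound for $\Delta$}

\begin{Prop}\label{Contact}
As $t\to0$, we have $\Delta(\lambda_0+t)=O\bigl(|t\log|t||^s\bigr)$.
\end{Prop}

\begin{proof}
Let $\lambda=\lambda_0+t$, and let $n$ be of order $\log(1/|t|)$ with $\kappa_1^n\le|t|^s$. Each letter satisfies $A(\lambda)=A(\lambda_0)+t\operatorname{diag}(0,1)$. We expand $M_n(\lambda)$ accordingly, and use Minkowski's inequality, independence and the bound $\E\|M_i(\lambda_0)\|^s\le CG_0^i$. We find
$$\bigl(\E\|M_n(\lambda)-M_n(\lambda_0)\|^s\bigr)^{1/s}\le CG_0^{n/s}\bigl((1+C|t|)^n-1\bigr)\le Cn|t|\,G_0^{n/s}.$$
Let $Z_n(v):=\E\|M_n(\lambda)v\|^s$. Since $\widetilde G(\lambda)^n\sim G_0^n$, it follows from \eqref{Signs} and \eqref{Perturb} that, uniformly in $v\in S$,
$$\widetilde G(\lambda)^{-n}Z_n(v)=\phi_\lambda(v,v)+O\bigl((n|t|)^s\bigr).$$
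The same holds with $n+1$ in place of $n$, and $\phi_\lambda(v,v)\ge c$. Hence
$$P_\lambda Z_n=Z_{n+1}\le\bigl(\widetilde G(\lambda)+C(n|t|)^s\bigr)Z_n.$$
Iterating the positive operator $P_\lambda$ gives $G(\lambda)\le\widetilde G(\lambda)+C(n|t|)^s$.
\end{proof}

\subsection{A lower bound for $\Delta$}

\begin{Prop}\label{Gain}
If $\lambda_0\in\Lambda$ and $\alpha=\alpha_s(p,\lambda_0)$, there are $t_k\to0$, $t_k>0$, such that $\Delta(\lambda_0+t_k)\ge t_k^{\alpha+o(1)}$.
\end{Prop}

\begin{proof}
We take the eigenvectors $x_\pm$ at $\lambda_0$. The matrix $R^\top=R$ changes the sign of $\langle y,x_+\rangle\langle y,x_-\rangle$, and it maps sets of positive $\nu^*$-measure to sets of positive $\nu^*$-measure. As $\nu^*$ has no atoms, this product takes both signs with positive measure. So \eqref{Eigen} gives $|\phi_{\lambda_0}(x_-,x_+)|<F_{\lambda_0}(x_+)$. Thus there are $\delta>0$ and open symmetric cones $V_\pm$ around $\pm x_+$ and $\pm x_-$ respectively, with disjoint closures in the projective line, such that for $\lambda$ near $\lambda_0$,
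\begin{equation}\label{Strict}
\phi_\lambda(x,v)\le F_\lambda(v)-\delta\|v\|^s\qquad(x\in V_-,\ v\in V_+).
\end{equation}

In \eqref{Limit}, fix $d$ so large that $B_\infty(0)$ maps the complement of $V_-$ into $V_-$. Then fix $K>0$ so large that $B_\infty(K)$ maps the closure of $V_+$ into $V_+$, and at least doubles the norm on it. Let $t_k:=K\rho_0^{-2k}$ and $\lambda:=\lambda_0+t_k$, where $k$ is large and even. Let $N$ and $\eta$ be the length and the probability of the word $B_k$.

Take $v\in V_+$, and let $x$ realize the maximum in $F_\lambda(v)$. By \eqref{Strict}, $x\notin V_-$. Therefore $B_k(\lambda_0)x\in V_-$, while $B_k(\lambda)v\in V_+$ and $\|B_k(\lambda)v\|\ge\|v\|$. By \eqref{Strict} again, the word $B_k$ improves the inequality \eqref{Sub} for $n=N$. We obtain, for all $v$,
$$P_\lambda^NF_\lambda(v)\ge\widetilde G(\lambda)^NF_\lambda(v)+\eta\delta\,\|v\|^s\,\mathbf 1_{V_+}(v).$$

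Since $x_-$ is not an eigenvector of $L$, there is an integer $l$ such that, for all $\lambda$ near $\lambda_0$, every nonzero vector is mapped into $V_+$ by $R^l$ or by $R^{l-1}L$. Applying $P_\lambda^l$ and using \eqref{Sub}, we get
$$P_\lambda^{N+l}F_\lambda\ge\bigl(\widetilde G(\lambda)^{N+l}+c\eta\bigr)F_\lambda,$$
with $c$ independent of $k$. Hence $G(\lambda)^{N+l}\ge\widetilde G(\lambda)^{N+l}+c\eta$, and
$$\Delta(\lambda)\ge\frac{c\eta}{(N+l)\,G(\lambda)^{N+l-1}}=\Bigl(\frac p{G_0}\Bigr)^{2k+o(k)}=t_k^{\alpha+o(1)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rough} for odd $s$]
Suppose that \eqref{Taylor} holds. By Lemma~\ref{Size} we may assume $s\le\alpha<\alpha'<s+1$. As $G=e^{s\gamma_s}$ and $\widetilde G$ is analytic, we have
$$\Delta(\lambda_0+t)=Q_1(t)+O(|t|^{\alpha'})$$
for a polynomial $Q_1$ of degree at most $s$. Proposition~\ref{Contact} forces $Q_1(t)=at^s$. Since $\Delta\ge0$ on both sides of $\lambda_0$ and $s$ is odd, $a=0$. This contradicts Proposition~\ref{Gain}.
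\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{Prop}

The following proposition transports a lack of smoothness along an analytic parameter. Its proof rests on the two-constants theorem, as do the classical results on separate analyticity. The potential theory that we use can be found in \cite[Chapters~3 and~4]{Ran}.

\begin{Prop}\label{Transport}
Let $\Omega$ be an open interval and $J$ a compact interval. Let $f:\Omega\times J\to\mathbb R$ be real-analytic in the first variable and continuous in the second. Assume that $f(a_1,\cdot)$ is nowhere $C^r$ on $J$, for some $a_1\in\Omega$ and some integer $r$. Then the set of $a\in\Omega$ for which $f(a,\cdot)$ is $C^\infty$ on the interior of $J$ is polar.
\end{Prop}

\begin{proof}
It suffices to consider those $a$ in a compact interval $K\subset\Omega$ having $a_1$ in its interior. Let $D_j$ be the complex $1/j$-neighbourhood of $K$. Let $J_j$ be the set of $\lambda\in J$ for which $f(\cdot,\lambda)|_K$ extends to a holomorphic function on $D_j$ bounded by $j$. These sets cover $J$, and they are closed by Montel's theorem. By Baire's theorem, some $J_j$ contains an open interval $J'$. By Montel's theorem and the identity theorem, the extension depends continuously on $\lambda\in J'$.

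Take $\chi\in C_c^\infty(J')$ equal to $1$ on a subinterval, and set
$$\widehat f(a,\xi):=\int\chi(\lambda)f(a,\lambda)e^{-i\xi\lambda}\,d\lambda.$$
This function is holomorphic in $a\in D_j$ and bounded by a constant $C_1$. Since $\chi f(a_1,\cdot)$ is not $C^r$, there are $\xi_n\to+\infty$, $\xi_n>1$, with $|\widehat f(a_1,\xi_n)|\ge\xi_n^{-r-2}$. The functions
$$u_n(a):=\frac{\log\bigl(|\widehat f(a,\xi_n)|/C_1\bigr)}{\log\xi_n}$$
are subharmonic and nonpositive on $D_j$, and $\liminf u_n(a_1)\ge-r-2$. Every $a\in K$ for which $f(a,\cdot)$ is $C^\infty$ belongs to the Borel set $\{a\in K:u_n(a)\to-\infty\}$.

If this set were not polar, it would contain a non-polar compact set $K'$. The harmonic measure $\omega$ of the domain $D_j\setminus K'$ at $a_1$ would then give positive mass to $K'$. By subharmonicity and Fatou's lemma,
$$u_n(a_1)\le\int_{K'}u_n\,d\omega\longrightarrow-\infty,$$
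which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $J\subset(0,2)$ be a compact interval with rational endpoints. On $J$, the functions $\rho$ and $\tau$ stay away from $1$.

For (i), choose $p_1$ so close to $1$ that $p_1\rho>1$ on $J$. By Lemma~\ref{Size}, $\alpha_s(p_1,\cdot)<s+1$ on $J$. By Lemma~\ref{Dense} and Theorem~\ref{Rough}, $\gamma_s(p_1,\cdot)$ is nowhere $C^{s+1}$ on $J$. We have seen that $\gamma_s$ is analytic in $p$ and continuous in $\lambda$. So Proposition~\ref{Transport} shows that the values of $p$ for which $\gamma_s(p,\cdot)$ is smooth on the interior of $J$ form a polar set.

For (ii), choose an odd integer $s_1$ so large that $p+q\tau^{s_1/2}<p\rho$ on $J$. In the same way, $\gamma_{s_1}(p,\cdot)$ is nowhere $C^{s_1+1}$ on $J$, and we apply Proposition~\ref{Transport} with the parameter $s\in(0,\infty)$.

In both cases we conclude by taking the union over the countably many intervals $J$.
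\end{proof}

\section{Proof of the corollaries}\label{Cors}

\begin{proof}[Proof of Corollary~\ref{Fair}]
(a) For $p=1/2$, the condition $\alpha_0<1$ means $\rho>2$, that is, $\lambda>3/2$, or $\beta<4/9$. By Theorem~\ref{Rough}, the difference quotients of $\gamma_0$ are unbounded at every point of $\Lambda\cap(3/2,2)$.

(b) The condition $\alpha_1<2$ means $2\G_1<\rho^2$. As $\G_1^2\le\G_2$, it suffices to check that $4\G_2<\rho^4$. The relation $\E g_{n+1}^2=\lambda^2\E g_n^2+\E g_{n-1}^2$ gives
$$4\G_2=2\lambda^2+2\sqrt{\lambda^4+4}\le\frac{\lambda^4}2+2\lambda^2+4.$$
On the other hand, $\rho^4=\lambda^4+4\lambda^2+2-\rho^{-4}$. For $\lambda\ge1$ we get $\rho^4-4\G_2\ge\frac12-\rho^{-4}>0$.

(c) This was shown in the proof of Theorem~\ref{Main}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Anderson}]
By symmetry we may take $E>0$, and it is enough to consider intervals not containing $E=v$. The transfer matrices are
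$$R=\begin{pmatrix}E+v&-1\\1&0\end{pmatrix},\qquad L=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix}.$$
In the given region, $R$ has eigenvalues $\rho>1$ and $1/\rho$. The matrix $L$ is conjugate to a rotation whose angle differs from $\pi/2$ and has a nonzero derivative in $E$. Together with the polynomial dependence on the parameter and $|\det|=1$, these are the only properties used in Lemma~\ref{Dense}, in \eqref{Limit} and in Section~\ref{AS}. So the proof of Theorem~\ref{Main}(i) for $s=0$ applies to the Lyapunov exponent.

By the Thouless formula \cite{BL}, this exponent is the logarithmic potential of the density of states. It is therefore $C^\infty$ on any open interval on which the integrated density of states is $C^\infty$.
\end{proof}

\section{The stationary measure}\label{Stat}

We prove Theorem~\ref{Measure}. The idea is to rewrite the stationarity equation so that it improves regularity. It is inspired by the bootstrapping argument of Lewis and Zagier \cite{LZ} for period functions.

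Suppose that the stationary measure has a continuous density $f$ with respect to the angle $\varphi\in\mathbb R/\pi\mathbb Z$. Set $F(t\cos\varphi,t\sin\varphi):=t^{-2}f(\varphi)$ for $t\ne0$. Stationarity reads $F=pF\circ R^{-1}+qF\circ L^{-1}$, that is,
\begin{equation}\label{I1}
F(a,b)=pF(b-\lambda a,a)+qF(\lambda a-b,a).
\end{equation}
Using this at $(b,a+\lambda b)$ and at $(-a,b)$, we obtain
\begin{equation}\label{I2}
F(a,b)=\frac1pF(b,a+\lambda b)-qF(b+\lambda a,-a)-\frac{q^2}pF(b+\lambda a,a).
\end{equation}
A third identity is obtained by substituting \eqref{I1} into its own right-hand side. All three have the form $F=\sum_ic_iF\circ N_i$, with real matrices $N_i$ of determinant $\pm1$.

\begin{Lemme}\label{Up}
For each nonzero $v=(a,b)\in\mathbb C^2$, one of the three identities satisfies $\|N_iv\|>\|v\|$ for all $i$.
\end{Lemme}

\begin{proof}
In \eqref{I1}, we have $\|N_iv\|^2-\|v\|^2=\lambda^2|a|^2-2\lambda\re(a\bar b)$. In \eqref{I2}, this difference is $\lambda^2|b|^2+2\lambda\re(a\bar b)$ or $\lambda^2|a|^2+2\lambda\re(a\bar b)$. So \eqref{I2} works if $\re(a\bar b)>0$, and \eqref{I1} works if $\re(a\bar b)\le0$ and $a\ne0$. If $a=0$, the matrices of \eqref{I1} map $v$ to $(\pm b,0)$, and so the third identity works.
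\end{proof}

\begin{Lemme}\label{Analytic}
There is an integer $r$, depending only on $p$ and $\lambda$, such that if $f$ is $C^r$, then $f$ is real-analytic.
\end{Lemme}

\begin{proof}
Each $N_i$ acts on the angle by an analytic map $n_i$, and $|n_i'(\varphi)|=\|N_i(\cos\varphi,\sin\varphi)\|^{-2}$. After changing the signs of some $c_i$, the identities read $f=\sum_ic_in_i'\cdot(f\circ n_i)$. By Lemma~\ref{Up} and compactness, there are $\delta>0$ and $\kappa<1$ with the following property. To each real $\varphi$ we can attach an identity whose maps are holomorphic and satisfy $|n_i'|\le\kappa$ on the complex disc $D(\varphi,\delta)$. Let $K$ bound the three sums $\sum_i|c_i|$, and choose $r\ge1$ with $K\kappa^r<1$.

Assume that $f$ is $C^r$, and fix $\varphi_0$. We iterate $l$ times, using at each stage the identity attached to the current image of $\varphi_0$. Near $\varphi_0$ we get
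$$f=\sum_wc_wn_w'\cdot(f\circ n_w),\qquad\sum_w|c_w|\le K^l,$$
where $w$ runs over the branches of length $l$, and $|n_w'|\le\kappa^l$ on $D(\varphi_0,\delta)$.

Let $Q_\varphi$ be the Taylor polynomial of $f$ of degree $r-1$ at $\varphi$. Define a holomorphic function on $D(\varphi_0,\delta)$ by
$$f_l:=\sum_wc_wn_w'\cdot(Q_{n_w(\varphi_0)}\circ n_w).$$
At real points, $|f-f_l|\le C(K\kappa^r)^l$. For the identity attached to $\varphi$, the function
$$\Psi_\varphi:=\sum_ic_in_i'\cdot(Q_{n_i(\varphi)}\circ n_i)-Q_\varphi$$
is holomorphic on $D(\varphi,\delta)$, is bounded independently of $\varphi$, and vanishes to order $r$ at $\varphi$. By the Schwarz lemma, $|\Psi_\varphi|\le C\kappa^{lr}$ on $D(\varphi,\kappa^l\delta)$. Since $f_{l+1}-f_l=\sum_wc_wn_w'\cdot(\Psi_{n_w(\varphi_0)}\circ n_w)$, we get $|f_{l+1}-f_l|\le C(K\kappa^r)^l$ on the whole disc. So $f_l$ converges to a holomorphic extension of $f$.
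\end{proof}

\begin{proof}[Proof of Theorem~\ref{Measure}]
Suppose that $f$ is $C^r$, with $r$ as in Lemma~\ref{Analytic}. For nonzero $v=(a,b)\in\mathbb C^2$, let $\iota(v):=|\im(a\bar b)|/\|v\|^2\in[0,1/2]$. In the Riemann sphere with coordinate $x=b/a$, the sets $\Omega_\delta:=\{\iota<\delta\}$ are annuli around the real projective line, and $\Omega_{1/2}$ omits only $\pm i$. Since $f$ is analytic, $F$ extends to a holomorphic function, homogeneous of degree $-2$, above some $\Omega_\delta$. Equivalently, $F(1,x)\,dx$ extends to a holomorphic $1$-form on $\Omega_\delta$. Take the largest such $\delta\le1/2$.

We have $\iota(N_iv)=\iota(v)\|v\|^2/\|N_iv\|^2$. By the computation in Lemma~\ref{Up}, both sides of \eqref{I1} are thus defined on the half-annulus $\Omega_\delta\cap\{\re(a\bar b)\le0\}$. This set is connected and contains a real arc, so the two sides agree on it. In the same way, \eqref{I2} holds on $\Omega_\delta\cap\{\re(a\bar b)\ge0\}$.

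Let $v$ satisfy $\iota(v)=\delta$, so that $a\ne0$. In the identity chosen for $v$ in Lemma~\ref{Up}, all the $N_iv$ lie in $\Omega_\delta$. Its right-hand side therefore extends $F$ holomorphically to a neighbourhood of $v$. By maximality, $\delta=1/2$, and the form also extends to $\pm i$. A holomorphic $1$-form on the sphere is zero. This is absurd, since $f$ is a probability density.
\end{proof}

\section{Open questions}

\subsection{Exceptional parameters}
We expect that the polar set in Theorem~\ref{Main}(i) is empty, and that the one in Theorem~\ref{Main}(ii) consists of the even integers. The main remaining case is $s=0$, $p=1/2$ and $\lambda<3/2$. Proposition~\ref{Transport} cannot decide about an individual value of the parameter, whereas the method of Section~\ref{Stat} treats every value. To use the latter, one would have to show that smoothness of the growth rate forces smoothness of the stationary measure.

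\subsection{Order of regularity}
For odd $s$, Proposition~\ref{Contact} shows that \eqref{Taylor} holds at every $\lambda_0\in(0,2)$ for every $\alpha'<s$. At a point of $\Lambda$ where $\alpha_s<s+1$, the critical exponent thus lies between $s$ and $\alpha_s$. By the proof of Lemma~\ref{Size}, $\alpha_s-s\to0$ as $s\to\infty$. It would be interesting to find the exact exponent, and to know how the order of smoothness of $\gamma_0$ behaves as $\lambda\to0$.

\subsection{Other models}
For an unbalanced coin, the non-linear sequence of \cite{JRR} is not a product of independent matrices, and our proofs do not apply to it. They do not cover the energies $|E|<2-v$ of the Anderson--Bernoulli model either. There both transfer matrices are elliptic, so that taking $p$ close to $0$ or $1$ does not produce a singularity of low order.

\end{document}
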